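# Inflaton range and α-attractors at multi-parameter infinite distance singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Swampland Distance Conjecture (SDC) limits the inflaton range by a logarithm of the tensor-to-scalar ratio $r$. For one saxion of a Calabi–Yau threefold, it is accompanied by the attractor bound $\alpha\le1$. In this note we derive bounds of both kinds for slow-roll plateau inflation in the complex structure moduli space of any Calabi–Yau $n$-fold. We allow any number of saxions, use the exact field metric and do not assume the SDC. For a class of potentials containing the multi-field E- and T-models, we find $\Delta\varphi\le\sqrt{n/8}\,[2+\log(16/r)]$, with an optimal coefficient. For every tame potential that is regular in the inverse saxions, we prove $3\alpha\le n$. This fails for potentials that are regular only in ratios of saxions, and we give the replacement, which is attained by a three-field model with $\alpha=14/3$. Finally, we show that flux potentials have the required regularity automatically, so that their $\alpha$ is bounded independently of the fluxes.

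## I. Introduction

Effective theories that descend from string theory obey restrictions which cannot be seen at low energies. One of them, the Swampland Distance Conjecture [1], predicts that the cut-off falls as $e^{-\lambda\Delta\varphi}$ along a long trajectory in field space. By requiring the cut-off to exceed the Hubble scale, Scalisi and Valenzuela [2] obtained

$$
\Delta\varphi\le\frac1{2\lambda}\log\frac{2}{\pi^2A_s\,r}\tag{1}
$$

in Planck units, with $A_s\simeq2.1\times10^{-9}$. Later work proposed $\lambda\ge1/\sqrt6$ for the species scale [3,4]. The stronger value $\lambda\ge1/\sqrt2$ for the lightest tower [5] applies when the Higuchi bound is imposed [6]. All these versions rest on conjectures about towers of states.

Ref. [2] also related infinite distance singularities to α-attractors [7], which predict $r=12\alpha/N^2$ at a large number $N$ of e-foldings. One saxion with $K=-d\log s$ and $V=V_0-V_1/s+\dots$ has $3\alpha=d$. The integer $d$ is at most the complex dimension $n$, so threefolds give $r\le0.003$. A leading correction $s^{-p}$ gives $3\alpha=d/p^2$, as in the recent construction [8]. Two questions were left open in [2]: what happens when several saxions diverge, and whether string potentials are regular at infinite distance.

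Partial information is available. Attractors can be merged on products of hyperbolic discs, giving $3\alpha=1,\dots,7$ [9]. Asymptotic flux potentials and their gradient flows have been studied through the leading monomials of $K$ and $V$ [10,11]. A general multi-parameter singularity is harder, because the leading metric may be degenerate and the trajectory is unknown. Monnee [12] has recently bounded lengths from below in the full metric. Constraining inflation requires an estimate in the opposite direction.

In this note we address both questions through a single inequality. Let $V_0$ be the height of the plateau, and define

$$
U=\log\frac{V_0}{V}>0,\qquad \epsilon=\tfrac12|\nabla U|^2 .
$$

We will show that

$$
\epsilon\ge\frac{U^2}{D},\tag{2}
$$

where $D$ is fixed by the type of singularity and by the variables in which $V$ is regular. The necessary bounds on the metric are obtained in Sec. II. In Sec. III we prove eq. (2), exactly for one class of potentials and asymptotically for a much wider one.

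The cosmological consequences are drawn in Sec. IV. The exact version, with $D=n$, replaces eq. (1) by

$$
\Delta\varphi\le\sqrt{\frac n8}\left(2+\log\frac{16}{r}\right),\tag{3}
$$

provided $\epsilon$ does not fall below its value at horizon exit. The asymptotic version gives $3\alpha\le D$. In Sec. V we apply it to flux potentials. In Sec. VI we show that the constants are attained, and include large axion displacements.

Throughout, the remaining moduli are held fixed and inflation is described by the slow-roll gradient flow.

## II. Field metric at infinite distance singularities

### A. Setting

Consider a family of polarized Calabi–Yau $n$-folds that is smooth over a product of punctured and unpunctured unit discs. We use coordinates

$$
q_i=e^{-2\pi T_i},\qquad T_i=s_i+i\theta_i,\qquad s_i>0\quad(i=1,\dots,k),
$$

and spectators $|z_\beta|<1$. The singular point is $q=z=0$. After a finite cover the monodromies are unipotent, with logarithms $\mathsf N_i$. The Kähler potential is $K=-\log\|\Omega\|^2$, where $\|\cdot\|$ is the Hodge norm. A tangent vector has squared length $|v|^2=2K_{I\bar J}v^I\bar v^{\bar J}$.

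We only use the variation of Hodge structure, its polarization $Q$ and the non-degeneracy of the metric. A type IIB orientifold together with its axio-dilaton therefore counts as $n=4$. Three known results are needed.

**(H1) Nilpotent orbit theorem [13].** Each bundle $F^p$ of the Hodge filtration has a frame of the form $e^{i\sum T_i\mathsf N_i}\mathbf a(q,z)$, with the vectors $\mathbf a$ holomorphic and independent at the origin. For $\Omega$ we write $\mathbf a(0,0)=a_0$.

**(H2) Norm estimates [14].** In a growth sector $s_1\gtrsim\dots\gtrsim s_k\gg1$, with bounded axions and small $z$,

$$
\|\Omega\|^2\asymp s^{\Delta d}\equiv\prod_js_j^{\,d_j-d_{j-1}},\qquad\|G\|^2\asymp\sum_{\ell\in S}s^\ell .
$$

Here $\asymp$ means that the ratio is bounded above and below by positive constants. The integer $d_j$ is the nilpotency order of $\mathsf N_1+\dots+\mathsf N_j$ on the limit of $\Omega$ at $q_1=\dots=q_j=0$. One has $0=d_0\le\dots\le d_k\equiv d\le n$, and we assume $d\ge1$. The class $G$ is flat, and $S\subset\mathbb Z^k$ is a finite set with $|\ell_1+\dots+\ell_j|\le n$ for all $j$.

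**(H3) Mixed hard Lefschetz theorem [15].** A product of $m$ positive combinations of the $\mathsf N_i$ maps $\mathrm{Gr}_{n+m}$ isomorphically onto $\mathrm{Gr}_{n-m}$ in the limiting mixed Hodge structure, shifting Hodge types by $(-m,-m)$.

Given weights $w_i\ge0$, relabel the fields so that $w_1\ge\dots\ge w_k$ and use the $d_j$ of that ordering. With $w_{k+1}=0$, define

$$
D(w)=\sum_j(d_j-d_{j-1})\,w_j=\sum_j(w_j-w_{j+1})\,d_j .\tag{4}
$$

This function is continuous and non-decreasing in each weight, and $D(1,\dots,1)=d$.

### B. An exact bound

A vector with components $(\delta T,\delta z)$ satisfies, at every point of the domain,

$$
|v|^2\le\frac n2\max_{i,\beta}\left\{\frac{|\delta T_i|^2}{s_i^2},\ \frac{4|\delta z_\beta|^2}{(1-|z_\beta|^2)^2}\right\}.\tag{5}
$$

This is a consequence of the sharp Ahlfors–Schwarz lemma for variations of Hodge structure [16]. We recall the argument for completeness.

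Restrict the family to a holomorphic unit disc with coordinate $\zeta$. Let $t_j$ be the squared operator norm of the Higgs field $\Theta_j:H^{n-j+1,j-1}\to H^{n-j,j}$, and set $t_0=t_{n+1}=0$. Then $t_1=K_{\zeta\bar\zeta}$.

For a holomorphic section $e$ with vanishing covariant derivative at a point, Griffiths' curvature formula gives there

$$
\partial\bar\partial\log\|e\|^2=\frac{\|\Theta^\dagger e\|^2-\|\Theta e\|^2}{\|e\|^2},
$$

with the opposite sign for dual sections. Choose such an $e$, and a dual section $f$, realizing $t_j>0$ at the point. The function $\psi=|f(\Theta_je)|^2/(\|e\|^2\|f\|^2)$ touches $t_j$ from below and obeys

$$
\partial\bar\partial\log\psi\ge2t_j-t_{j-1}-t_{j+1}.
$$

For $R<1$ let $\rho=R^2/(R^2-|\zeta|^2)^2$, so that $\partial\bar\partial\log\rho=2\rho$. Set $\kappa_j=j(n+1-j)$, and let $\mu$ be the maximum of $t_j/(\kappa_j\rho)$ over $j$ and $|\zeta|<R$. If $\mu>0$, then at the maximum

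$$
2\rho\ge\partial\bar\partial\log\psi\ge\mu\rho\,(2\kappa_j-\kappa_{j-1}-\kappa_{j+1})=2\mu\rho .
$$

Thus $\mu\le1$, and $R\to1$ gives $K_{\zeta\bar\zeta}(0)\le n$. Finally, if the maximum in eq. (5) equals 4, Möbius maps in each coordinate produce a disc with derivative $v$ at the origin. This proves eq. (5).

### C. Charts and expansions at the boundary

To describe different ways of approaching the singularity, we use *charts*

$$
s_i=\prod_{a=1}^kx_a^{-B_{ia}},
$$

with $B$ invertible. A *boundary point* of the chart has $z=0$, finite axions, $x_a=0$ for $a$ in a set $J$, and $x_a>0$ otherwise. We require $B_{ia}\ge0$ for $a\in J$, and

$$
b_i\equiv\sum_{a\in J}B_{ia}>0\quad\text{for all }i.\tag{6}
$$

The inverse saxions $x_i=1/s_i$ form a chart with $b_i=1$ at the corner $x=0$. The *ratio chart* $x_j=s_{j+1}/s_j$, $x_k=1/s_k$ has $b_j=k-j+1$ at its corner.

We call a chart *ordered* if $B$ is integral and $B_{1a}\ge\dots\ge B_{ka}$ for $a\in J$. In an ordered chart the sets $I_a=\{i:B_{ia}>0\}$, $a\in J$, are nested.

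By an *expansion* we mean a Laurent polynomial in $s$ whose coefficients are polynomials in $\theta$ with coefficients real analytic in $(q,z)$ at the origin. An expansion vanishes on an open set only if all its coefficients vanish. Indeed, integer shifts of $\theta$ separate its powers, and powers of $\log|q_i|$ are independent over convergent power series. In an ordered chart an expansion reads $h=\sum_mc_mx^m$ with $m\in\mathbb Z^k$.

A term $c\,q_ix^m$ or $c\,\bar q_ix^m$, with $c$ such a coefficient, will be called *negligible* if $i\in I_a$ whenever $a\in J$ and $m_a<0$. For those $a$ we have $1/x_a\lesssim s_i$, so the term is $O(s_i^Ce^{-2\pi s_i})$.

Products of negligible terms are negligible, because the $I_a$ are nested. Moreover, $\partial q_j/\partial x_a=2\pi B_{ja}q_js_j/x_a$ is negligible. Sums of negligible terms are therefore preserved by $\partial/\partial x_a$. They are also preserved by $s_j\partial_{\theta_j}$ if $\theta$ enters only through $q$.

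*Suppose that an expansion $h$ is bounded near a boundary point of an ordered chart. Then $c_m|_{q=0}=0$ whenever some $m_a<0$ with $a\in J$, and*

$$
h=\sum_mc_m|_{q=0}\;x^m+\text{negligible terms}.\tag{7}
$$

To see this, send one $x_a\to0$ with the other coordinates fixed. The $q_i$ with $i\in I_a$ vanish faster than any power of $x_a$, while the other $q_i$ do not change. Boundedness forces the coefficient of each negative power of $x_a$ to vanish. By the independence just noted, $c_m$ vanishes on $\{q_i=0,\ i\in I_a\}$ whenever $m_a<0$.

If $m$ has negative entries in $J$, choose among them the one with the smallest $I_a$. Then $c_m$ is a combination of the $q_i,\bar q_i$ with $i\in I_a$, so $c_mx^m$ is a sum of negligible terms. If $m$ has no such entry, the same is true of $(c_m-c_m|_{q=0})x^m$. This proves eq. (7).

### D. The asymptotic bound

Near the singular point, eq. (5) can be refined. *For fixed weights $w$, every vector with $|\delta T_i|^2\le w_is_i^2$ and $\delta z=0$ satisfies*

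$$
|v|^2\le\tfrac12\left[D(w)+o(1)\right]\tag{8}
$$

*as $\min s_i\to\infty$ and $z\to0$, uniformly in the axions and in the ratios of saxions.*

By (H1), $e^{-K}=\sum_mc_m(q,z)s^m$ is an expansion with no explicit $\theta$. Define

$$
P(s)=\sum_{m_1+\dots+m_k=d}c_m(0)\,s^m\ \propto\ Q\Big(\big(\textstyle\sum_is_i\mathsf N_i\big)^da_0,\bar a_0\Big).
$$

Fix a sector and use its ratio chart. By (H2), $h=e^{-K}/s^{\Delta d}$ is bounded above and below, and

$$
s^m/s^{\Delta d}=\prod_jx_j^{\,d_j-m_1-\dots-m_j}.
$$

Eq. (7) now has two consequences. First, every monomial of $P$ obeys

$$
m_1+\dots+m_j\le d_j ,\tag{9}
$$

and this holds for every ordering of the fields. Second, $h-P/s^{\Delta d}$ consists of negligible terms, and of monomials in $x$ that contain $x_k$ or have a coefficient vanishing at $z=0$. All of these tend to zero uniformly for $0<x_j\le1$, also after applying $s_i\partial_{s_i}$ or $s_i\partial_{\theta_i}$. Hence

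$$
4s_is_jK_{i\bar j}=-s_is_j\,\partial_i\partial_j\log P+o(1).\tag{10}
$$

The coefficients of $P$ are non-negative. Indeed, $a_0$ spans the component of type $(n,d)$. By (H3), $Q(M_1\cdots M_da_0,\bar a_0)$ is nonzero for all $M_j$ in the open monodromy cone. The symmetric multilinear form of $P$ thus never vanishes on this connected cone, and it is positive there because $P$ is. Its limiting values on the generators are positive multiples of the $c_m(0)$.

We may therefore regard $c_m(0)s^m/P$ as a probability distribution on the exponents, and find

$$
-s_is_j\,\partial_i\partial_j\log P=\delta_{ij}\langle m_i\rangle-\mathrm{Cov}(m_i,m_j).
$$

A covariance matrix is positive semidefinite, so eq. (10) gives $2|v|^2\le\langle\sum_im_iw_i\rangle+o(1)$. Ordering the weights and using eq. (9),

$$
\sum_im_iw_i=\sum_j(w_j-w_{j+1})(m_1+\dots+m_j)\le D(w).
$$

This proves eq. (8). The limiting metric never had to be inverted, so it may be degenerate.

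## III. Plateau potentials at infinite distance

### A. An exact inequality

Suppose that, along the inflationary trajectory,

$$
\sum_is_i\,|\partial_{s_i}U|\ge\nu\,U\tag{11}
$$

for some $\nu>0$. Take $\delta s_i=\pm s_i$, with the sign of $\partial_{s_i}U$. This vector has length at most $\sqrt{n/2}$ by eq. (5), and the derivative of $U$ along it is at least $\nu U$. Therefore *eq. (2) holds exactly, with $D=n/\nu^2$.*

Condition (11) holds with $\nu=1$ whenever $U$ is a power series in the $1/s_i$ with non-negative coefficients and no constant term. The coefficients may depend arbitrarily on $\theta$ and $z$. Examples are the E-model $V\propto(1-c/s)^{2m}$, the T-model $V\propto[(s-c)/(s+c)]^{2m}$, and all multi-field products of these. Recall that the saxions are measured from the edge of the domain of Sec. II A.

### B. Tame regular potentials

We now drop all sign conditions. Call $V$ *regular* at a boundary point of a chart if, near that point, it is $C^1$ in the interior and has the following two properties.

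- The derivatives $\partial V/\partial x_a$, $a\in J$, are bounded.
- $V$ is tame, meaning definable in an o-minimal structure [17] as a function of the chart coordinates.

Tameness has been proposed as a general property of effective theories [18]. It holds for analytic functions of the $x_a$, also when instanton corrections are included. The potential assumed in [2] is the case $k=1$, $x=1/s$.

*If $V$ is regular, then along any sequence that converges to the boundary point with $U\to0^+$,*

$$
\liminf\frac{\epsilon}{U^2}\ge\frac1D,\qquad D=D(b_1^2,\dots,b_k^2).\tag{12}
$$

The proof uses a logarithmic variant of the Bochnak–Łojasiewicz inequality, which we establish by the curve selection method of [19]. Write $u=1-V/V_0$, and let $y$ denote the coordinates $\theta$, $z$ and $x_a$ with $a\notin J$. Fix $0<\delta<1$. We claim that

$$
\sum_{a\in J}\max(x_a\partial_au,0)+\delta\,|\partial_yu|\ge(1-\delta)\,u\tag{13}
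$$

at all points sufficiently close to the boundary point at which $u>0$ is sufficiently small.

Suppose not. The set where eq. (13) fails is definable. By curve selection it contains a definable curve that tends to the boundary point with $u\to0^+$. By the monotonicity theorem, the curve is eventually $C^1$ and can be parametrized by $u$, and every definable function along it has a limit, possibly infinite. The chain rule gives

$$
1=\sum_{a\in J}x_a'\,\partial_au+y'\cdot\partial_yu .\tag{14}
$$

Since $y$ converges, $uy'\to0$; otherwise a component of $y$ would diverge at least logarithmically. The last term of eq. (14) is thus eventually at most $\delta|\partial_yu|/u$.

For $a\in J$ we have $x_a'>0$. Let $p_a\in[0,\infty]$ be the limit of $ux_a'/x_a$.

- If $p_a>1$, then $x_a/u\to0$, and l'Hôpital's rule gives $x_a'\to0$. Since $\partial_au$ is bounded, this term of eq. (14) tends to zero.
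- If $p_a\le1$, the term is at most $(1+o(1))\max(x_a\partial_au,0)/u$.

Adding up and using the failure of eq. (13), we get $1\le1-\delta+o(1)$. This contradiction proves the claim.

Now let $v$ be the sum of two vectors. The first is $\sum x_a\partial_a$, taken over those $a\in J$ with $\partial_au>0$. The second has Euclidean length $\delta$ and points along $\partial_yu$ (it is omitted if $\partial_yu=0$). Eq. (13) says that $v(u)\ge(1-\delta)u$.

The first vector has $|\delta s_i|\le b_is_i$ and $\delta\theta=\delta z=0$, so eq. (8) applies to it. The second has length $O(\delta)$ in the field metric, by eq. (5). Therefore

$$
\frac{|\nabla u|}{u}\ge\frac{1-\delta}{\sqrt{D/2}+o(1)+O(\delta)} .
$$

Taking the limit along the sequence and then $\delta\to0$ proves eq. (12), because $|\nabla U|/U\sim|\nabla u|/u$.

## IV. Constraints on inflation and α-attractors

Let $N$ count the e-foldings left before the end of inflation, so that $\epsilon\le1$ for $N\ge0$. The slow-roll flow is $d\Phi/dN=-\nabla U$, and hence

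$$
\frac{dU}{dN}=-2\epsilon,\qquad\frac{d\varphi}{dN}=\sqrt{2\epsilon}.\tag{15}
$$

Here $\varphi$ is the length along the trajectory, which need not be a geodesic. Multi-field effects can only increase the scalar power at this order [20], so $r\le16\epsilon$.

### A. Bounds on the field range

Assume first that eq. (2) holds along the whole trajectory, as in Sec. III A. Then $U\le\sqrt D$, and eq. (15) gives $d(1/U)/dN\ge2/D$. Thus

$$
U\le\frac{D}{2M},\qquad M\equiv N+\frac{\sqrt D}{2}.\tag{16}
$$

Set $L=\log(1+2N/\sqrt D)=\int_0^NdN'/M$. Integrating by parts,

$$
\int_0^N2\epsilon M\,dN'\le\frac D2+\int_0^NU\,dN'\le\frac D2(1+L).
$$

The Cauchy–Schwarz inequality then yields

$$
\Delta\varphi\le\sqrt{\tfrac D2\,L(L+1)} .\tag{17}
$$

For $N=60$ this is $5.8$ when $D=3$ and $6.5$ when $D=4$.

To obtain a bound in terms of $r$, suppose that $\epsilon$ does not fall below its value $\epsilon_*$ at horizon exit. The same assumption enters the extended Lyth bound used in [2]. Then

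$$
\Delta\varphi\le\int_0^{\sqrt D}\frac{dU}{\sqrt{2\max(\epsilon_*,U^2/D)}}=\sqrt{\frac D2}\left(1+\frac12\log\frac1{\epsilon_*}\right).
$$

Since $1/\epsilon_*\le16/r$, we conclude that

$$
\Delta\varphi\le\sqrt{\frac D8}\left(2+\log\frac{16}r\right),\tag{18}
$$

which is eq. (3) for $D=n$. In the same way,

$$
N\le\int_0^{\sqrt D}\frac{dU}{2\max(\epsilon_*,U^2/D)}=\sqrt{\frac D{\epsilon_*}}-\frac{\sqrt D}2 .
$$

This gives $r\le16D/M^2$, or $r\le0.013$ for $D=3$ and $N=60$, without any large-$N$ expansion.

For $D\le4$, eq. (18) is stronger than eq. (1) with $\lambda=1/\sqrt2$ at every relevant $r$. Its coefficient is no larger, and the factor $2/(\pi^2A_s)\simeq10^8$ inside the logarithm has become $16e^2\simeq118$. At $r=0.003$ the comparison is as follows.

| Bound | Maximal $\Delta\varphi$ |
|---|---|
| Eq. (1), $\lambda=1/\sqrt6$ [3,4] | 29.6 |
| Eq. (1), $\lambda=1/\sqrt2$ [5,6] | 17.1 |
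| Eq. (1), $\lambda=1$ [2] | 12.1 |
| Eq. (18), $D=4$ | 7.5 |
| Eq. (18), $D=3$ | 6.5 |

### B. Bounds on α and r

Now let $V$ be any regular potential. Consider a trajectory that tends to the boundary point as $N\to\infty$, with $V\to V_0$. By eq. (12), for each $\delta>0$ eq. (2) holds with $D+\delta$ beyond some finite $N$. Integrating from there gives $U\le(D/2+o(1))/N$, and therefore

$$
\int_N^\infty r\,dN'\le8U\le\frac{4D+o(1)}N .\tag{19}
$$

In particular, $\liminf N^2r\le4D$. If the model is an α-attractor, meaning that $N^2r\to12\alpha$, we obtain

$$
3\alpha\le\sum_j(d_j-d_{j-1})\,b_j^2,\qquad b_1\ge\dots\ge b_k.\tag{20}
$$

For potentials regular in the inverse saxions, all $b_j=1$. Hence

$$
3\alpha\le d\le n\tag{21}
$$

at every multi-parameter singularity. The threefold bound $r\le12/N^2$ of [2] thus holds at leading order for any number of saxions, and for any trajectory that the potential selects. Eq. (19) also excludes polynomial attractors [21], for which $r$ decays more slowly than $N^{-2}$.

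The integrals of Sec. IV A can likewise be started at a large fixed $N$. They give $\Delta\varphi\le(\sqrt{D/2}+o(1))\log N$. For monotonic $\epsilon$ they also give $\Delta\varphi\le(\sqrt{D/8}+o(1))\log(1/r)$.

## V. Flux potentials

So far regularity has been a hypothesis. We now derive it for the F-theory and type IIB flux potential, which at fixed Kähler moduli is [10]

$$
V\propto\|G\|^2-Q(G,G),
$$

with $G$ a real primitive flux.

*Consider any flux, and any slow-roll trajectory on which $V\to V_0>0$ as $N\to\infty$, with all $s_i\to\infty$, $z\to0$ and bounded axions. Then the bounds of Sec. IV B hold with the following constants.*

1. *$D=d$, if the ratios $s_i/s_j$ remain bounded.*
2. *$D=\sum_j(d_j-d_{j-1})(k-j+1)^2$, if the trajectory stays in a growth sector on which $\|G\|$ is bounded.*
3. *In all cases, a finite $D$ depending only on $n$ and $k$.*

We first show that $V$ is regular at any boundary point of an ordered chart near which it is bounded. The Hodge decomposition is orthogonal for the flat Hermitian form $i^nQ(\cdot,\bar\cdot)$. So $\|G\|^2$ is a linear combination of the values of this form on the projections of $G$ to the $F^p$.

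By (H1) and Cramer's rule, each value is a ratio of expansions. Its denominator is the Gram determinant of the frame of $F^p$. Up to sign, this is the squared Hodge norm of the top form of an exterior power of the variation. That top form again spans a line, so the determinant is comparable to a monomial by (H2).

Thus $\|G\|^2=g/f$, where $f$ and $g$ are expansions and $f\asymp1$. If $\|G\|$ is bounded, so is $g$. Eq. (7) then shows that $f$ and $g$ have bounded $x$-derivatives, and the same follows for $V$. For bounded axions, $V$ is built from restricted analytic functions and exponentials. It is therefore definable in the o-minimal structure $\mathbb R_{\rm an,exp}$ [17].

It remains to find the charts. It suffices to verify eq. (12) on a subsequence of any sequence of points of the trajectory with $N\to\infty$. We may assume that the sequence lies in one sector and that its axions converge.

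In case 1, a subsequence converges in the ratio chart with $J=\{k\}$, so $b_i=1$. Boundedness along the trajectory and (H2) imply $\sum_i\ell_i\le0$ for all $\ell\in S$. Hence $V$ is bounded near the limit point, and eq. (12) applies with $D=d$.

In case 2, a subsequence converges in the ratio chart with $b_j\le k-j+1$. The potential is bounded by hypothesis, and the claim follows from the monotonicity of eq. (4).

In case 3, (H2) shows that $\ell\cdot\log s$ is bounded above for all $\ell\in S$. By Hoffman's lemma on linear inequalities [22], $\log s$ stays within a bounded distance of the rational cone

$$
\mathcal C=\{\sigma:\ \sigma_1\ge\dots\ge\sigma_k\ge0,\ \ \ell\cdot\sigma\le0\ \text{ for all }\ell\in S\}.
$$

Divide $\mathcal C$ into simplicial cones with integer generators. A subsequence stays within a bounded distance of one of them. Complete the generators of that cone to a basis of integer vectors, and take these as the columns of $B$.

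The coordinates $-\log x_a$ of the sequence are bounded below along the generators, and bounded along the added vectors. A further subsequence therefore converges to a boundary point of an ordered chart. Near that point $\log s$ is still within a bounded distance of $\mathcal C$. So $V$ is bounded by (H2), hence regular, and eq. (12) holds with $D\le n\max_ib_i^2$.

For given $n$ and $k$ there are only finitely many possible sets $S$. The matrices $B$ can thus be chosen from a fixed finite list, which proves case 3.

## VI. Comments on the multi-field case

### A. Saxionic trajectories

The constant in eq. (20) cannot be lowered in general. A product of $n$ elliptic curves has $K=-\sum_{i=1}^n\log s_i$ exactly, and $d_j=j$. For any chart with $J=\{1,\dots,n\}$, take

$$
V=V_0\exp\Big(-\sum_ac_ax_a\Big),\qquad c_a=\sum_ib_iB_{ia}.
$$

On the diagonal $x_a=x$ one finds

$$
\frac{\partial U}{\partial\log s_i}=-b_ix,\qquad U=Dx,\qquad D=\sum_ib_i^2 .
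$$

The flow is $d\log s_i/dN=2b_ix$, which preserves the diagonal. Its solution is

$$
x=\frac1{2N+\sqrt D},\qquad\epsilon=Dx^2=\frac{U^2}D .\tag{22}
$$

This trajectory is a geodesic. The transverse fluctuations therefore do not source the curvature perturbation at linear order, and $r=16\epsilon$. Hence $3\alpha=D$.

The diagonal can be turned into a valley in the saxions by subtracting $\chi\sum_a(x_a-x_n)^2/\sum_ax_a$ from $U$, with $\chi$ large. This changes neither eq. (22) nor the regularity of $V$.

For $x_i=1/s_i$ the model obeys eq. (11) with $\nu=1$. It saturates eq. (21), and it has $\Delta\varphi=\sqrt{n/8}\,\log(16/r)$. Eq. (3) is therefore optimal up to its additive constant.

In the ratio chart one obtains instead $3\alpha=n(n+1)(2n+1)/6$. For $n=3$,

$$
V=V_0\exp\left(-\frac{3s_2}{s_1}-\frac{5s_3}{s_2}-\frac6{s_3}\right),\qquad 3\alpha=14,
$$

which gives $r\simeq0.015$ at $N=60$. Every saxion appears here with exponent $\pm1$, yet $\alpha$ exceeds both the one-parameter bound of [2] and the seven-disc values of [9]. The variables in which the potential is regular are thus an essential part of any multi-parameter bound.

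### B. Saxion–axion trajectories

Unbounded axions can be included by writing $\theta_i=\xi_is_i$ and using $\xi_i$ as chart coordinates, with $V$ regular at fixed $\xi$. In the proof of eq. (12), the first vector now has $\delta T_i=(1+i\xi_i)\delta s_i$. The second still has length $O(\delta)$. Since eqs. (5) and (8) hold for all $\theta$, we obtain

$$
3\alpha\le D(w),\qquad w_i=b_i^2\,(1+\xi_i^2),\tag{23}
$$

with $\xi_i$ evaluated at the limit point. For one field with $\xi=1/a$, the right-hand side is the value $d(1+a^2)/a^2$ found in [2] for a linear trajectory.

## VII. Conclusions

We have constrained plateau inflation near Calabi–Yau singularities with any number of parameters, using the full field metric and no conjecture about towers of states.

- For potentials obeying eq. (11), the field range satisfies eq. (17) and, if $\epsilon$ does not fall below $\epsilon_*$, eq. (18). Both hold at finite $N$. For threefolds and fourfolds with $\nu=1$, they are considerably stronger than the SDC bounds.
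- For all tame potentials regular in the inverse saxions, $3\alpha\le d$. This settles the multi-parameter extension left open in [2].
- For other notions of regularity the bound is eq. (20). It is attained, and it allows $\alpha>1$ on threefolds.
- Flux potentials satisfy the regularity hypothesis automatically on trajectories with bounded axions. Their $\alpha$ is bounded independently of the flux, and $3\alpha\le d$ when the saxions grow at comparable rates.

These results have a narrower scope than eq. (1), which is conjectured for arbitrary scalars and potentials. They do not cover rapid-turn dynamics or evolving Kähler moduli. The bounds of Secs. IV B and V are leading-order statements at large $N$, like the attractor formula itself, and their corrections at $N=60$ depend on the model. Finally, the potentials of Sec. VI were chosen by hand. Whether fluxes can saturate eq. (20) remains open.
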